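\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\dv}{div}
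\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{The optimal convergence rate for the inviscid limit\\ in a randomly perforated domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the Navier--Stokes equations with viscosity $\mu_0\eps^\gamma$ outside $N=\eps^{-3}$ i.i.d.\ holes of size $\eps^\alpha$ in $\R^3$. The holes may overlap. In the critical regime $\alpha+\gamma=3$ we prove convergence to the Euler--Brinkman equations for all $\alpha\in(3/2,3)$, which is the whole range where the local Reynolds number vanishes. We show by matching upper and lower bounds that the mean square error is of order $\eps^{4\alpha-6}+\eps^\alpha|\log\eps|+\eps^{6-2\alpha}$. This improves the range and the rate of a theorem of H\"ofer and H\"ubner-Rosenau. For $\alpha<9/4$ the rate is also better than the one known for periodic holes. In the subcritical regime we prove convergence to the Euler equations for $\alpha>3/2$, and allow the local Reynolds number to be any constant or to diverge logarithmically.
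\end{abstract}

\section{Introduction}

A fluid that flows through a cloud of small particles loses momentum to each of them. In models of sprays and porous media one replaces these many small forces by a single friction term. For fixed particles and fixed viscosity this step is well understood. Depending on the particle size, the friction is negligible (the \emph{subcritical} case), gives the Brinkman force (the \emph{critical} case), or dominates and leads to Darcy's law (the \emph{supercritical} case). We refer to \cite{All} for periodic particles and to \cite{CH,Giu,GH,HJ} for random ones.

Less is known when the viscosity vanishes in the same limit. Particles whose size is comparable to their distance are treated in \cite{Mik}, and a subcritical two-dimensional problem in \cite{LM}. H\"ofer \cite{Hof} analysed all three cases for periodic holes of size $\eps^\alpha$, distance $\eps$ and viscosity $\eps^\gamma$. In the critical case $\gamma=3-\alpha$, $\alpha\in(3/2,3)$, he bounded the squared $L^2$ error by
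\begin{equation}\label{eq:periodic}
\eps^{2\alpha-3}+\eps^{6-2\alpha}.
\end{equation}
Measure-valued limits in the periodic setting are obtained in \cite{HHb}. The work closest to ours is that of H\"ofer and H\"ubner-Rosenau \cite{HHa} on i.i.d.\ holes. They assume $\alpha>2$, so that the holes are disjoint with high probability, and in the critical case they bound the mean square error by
\begin{equation}\label{eq:source}
\eps^{3(\alpha-2)}+\eps^{\alpha-3/2}+\eps^{6-2\alpha}.
\end{equation}
The Euler limits in \cite{Hof,HHa,HHb,LM} all require a small local Reynolds number. So do those for a single shrinking obstacle \cite{ILL,HS}.

In this article we remove the restriction $\alpha>2$ and determine the exact order of the error in the critical case. In the subcritical case we also remove the smallness of the local Reynolds number.

\subsection{Setting and Notation}

We use the model of \cite{HHa}. The reference particle $\cT\subset B_{1/4}(0)$ is the closure of a smooth open set containing $0$, and $B_1(0)\setminus\cT$ is connected. The centres $x_1,\dots,x_N$, $N\ge2$, are i.i.d.\ with a bounded, compactly supported density $\rho$. For $\eps=N^{-1/3}$ and parameters $\alpha,\gamma,\mu_0>0$ we write
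\[
a=\eps^\alpha,\qquad \nu=\mu_0\eps^\gamma,\qquad \sigma=N\nu a,\qquad \Rey=a/\nu,\qquad L=|\log\eps|.
\]
Thus $\sigma$ is the strength of the total friction and $\Rey$ is the local Reynolds number. The holes are $\cT_i=x_i+a\cT$, and $\Omega_\eps=\R^3\setminus\bigcup_i\cT_i$. We consider
\begin{equation}\label{eq:NS}
\begin{aligned}
\partial_tu_\eps+(u_\eps\cdot\nabla)u_\eps-\nu\Delta u_\eps+\nabla p_\eps&=f_\eps,\qquad \dv u_\eps=0&&\text{in }(0,T)\times\Omega_\eps,\\
u_\eps|_{\partial\Omega_\eps}&=0,\qquad u_\eps(0)=u_{0,\eps}.
\end{aligned}
\end{equation}
We write $\norm{\cdot}_p$ for the norm of $L^p(\R^3)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R^3)$. Functions on $\Omega_\eps$ are extended by zero. Let $H_\eps$ and $V_\eps$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega_\eps)$. Given $u_{0,\eps}\in H_\eps$ and $f_\eps\in L^2((0,T)\times\Omega_\eps)$, we let $u_\eps$ be any Leray solution (see \cite{Soh}). This is a weak solution in $C_w([0,T];H_\eps)\cap L^2(0,T;V_\eps)$ with
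\begin{equation}\label{eq:energy}
\tfrac12\norm{u_\eps(t)}_2^2+\nu\int_0^t\norm{\nabla u_\eps}_2^2\le\tfrac12\norm{u_{0,\eps}}_2^2+\int_0^t\langle f_\eps,u_\eps\rangle\qquad\text{for all }t\le T.
\end{equation}
The data and the solution are assumed to depend measurably on the centres.

Let the matrix $w$ and the vector $q$ be the decaying solution of
\[
-\Delta w+\nabla q=0,\quad \dv w=0\quad\text{in }\R^3\setminus\cT,\qquad w=\Id\quad\text{on }\partial\cT,
\]
understood column by column and extended by $(\Id,0)$ to $\cT$. The resistance matrix $\cR_{jk}=\langle\nabla w_j,\nabla w_k\rangle$ is symmetric and positive definite. The limit system is
\begin{equation}\label{eq:limit}
\partial_tu+(u\cdot\nabla)u+\nabla p+\sigma_0\rho\cR u=f,\qquad \dv u=0,\qquad u(0)=u_0
\end{equation}
in $(0,T)\times\R^3$. Here $\sigma_0=\mu_0$ if $\alpha+\gamma=3$ (Euler--Brinkman) and $\sigma_0=0$ if $\alpha+\gamma>3$ (Euler). Throughout, $u\in C^1([0,T];H^4(\R^3))$ is a solution of \eqref{eq:limit} with $f\in L^2((0,T)\times\R^3)$. The errors in the solution and in the data are
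\[
E_\eps=\sup_{0\le t\le T}\E\norm{(u_\eps-u)(t)}_2^2,\qquad
D_\eps=\E\Big[\norm{u_{0,\eps}-u_0}^2_{L^2(\Omega_\eps)}+\norm{f_\eps-f}^2_{L^2((0,T)\times\Omega_\eps)}\Big].
\]
Unless stated otherwise, the constants $c,C>0$ and those implicit in $\lesssim$ may depend on $\cT$, $\rho$, $T$, $u$, $f$, $\alpha$, $\gamma$ and $\mu_0$. They never depend on $\eps$.

\begin{thm}[Critical case]\label{thm:crit}
Let $\alpha\in(3/2,3)$, $\gamma=3-\alpha$ and $\mu_0>0$. Put
\[
\delta_\eps=\eps^{4\alpha-6}+\eps^\alpha|\log\eps|+\eps^{6-2\alpha}.
\]
\begin{enumerate}
\item[(i)] We have $E_\eps\le C(D_\eps+\delta_\eps)$.
\item[(ii)] If $\rho u\not\equiv0$ and $D_\eps=o(\delta_\eps)$, then $E_\eps\ge c\,\delta_\eps$ for all small $\eps$.
\end{enumerate}
\end{thm}

The mean square error is therefore of order $\eps^{4\alpha-6}$ for $\alpha<2$, of order $\eps^2|\log\eps|$ for $\alpha=2$, and of order $\eps^{6-2\alpha}$ for $\alpha>2$. This is smaller than \eqref{eq:source} for $2<\alpha<5/2$ and smaller than \eqref{eq:periodic} for $\alpha<9/4$. For $\alpha<2$ the exponent in \eqref{eq:periodic} is doubled.

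\begin{thm}[Subcritical case]\label{thm:sub}
Let $0<\gamma<\alpha$, $\alpha+\gamma>3$ and $\mu_0>0$. Put $\delta'_\eps=\eps^{2\gamma}+\eps^{2\alpha+2\gamma-6}$.
\begin{enumerate}
\item[(i)] We have $E_\eps\le C(D_\eps+\delta'_\eps+\eps^{3\alpha-\gamma-3})$.
\item[(ii)] If $\rho u\not\equiv0$ and $D_\eps=o(\delta'_\eps)$, then $E_\eps\ge c\,\delta'_\eps$ for all small $\eps$.
\end{enumerate}
\end{thm}

\begin{thm}[Subcritical case, large local Reynolds number]\label{thm:hopf}
Let $\gamma=\alpha>3/2$. There is a constant $C$, independent of $\eps$ and $\mu_0$, such that for every $\mu_0>0$
\[
E_\eps\le C\big(D_\eps+(1+\mu_0^2)\,e^{C/\mu_0}\,\eps^{2\alpha-3}\big).
\]
In particular, if $D_\eps\to0$, then $E_\eps\to0$ for every fixed $\mu_0>0$. The same holds if $\mu_0$ depends on $\eps$ and $1\le\Rey\le c|\log\eps|$ with $c<(2\alpha-3)/C$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item[(a)] The assumptions on $D_\eps$ in both lower bounds hold if $f_\eps=f$ and $u_{0,\eps}$ is the orthogonal projection of $u_0$ onto $H_\eps$; see Remark \ref{rem:data}.
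\item[(b)] The bounds in Theorem \ref{thm:sub} match if $\alpha\ge\min\{\gamma+1,3\gamma-3\}$, and in particular whenever $\gamma\le3/2$. We do not claim optimality in the remaining subcritical cases.
\item[(c)] The subcritical theorem of \cite{HHa} is stated for $\alpha>2$ with the bound $\eps^{2\gamma}+\eps^{3(\alpha-2)}+\eps^{2\alpha+\gamma-9/2}$. The energy estimate from which it is deduced there also contains $\eps^{2\alpha+2\gamma-6}$ and $\eps^{2\alpha-3-\gamma+\max\{1,\gamma\}}$. The first of these terms cannot be dropped, by Theorem \ref{thm:sub}(ii). The second is at least $\eps^{3\alpha-\gamma-3}$. With both restored, that bound is never smaller than ours. For $\gamma=\alpha$, both \cite{Hof} and \cite{HHa} need $\mu_0$ to be large.
\end{enumerate}
\end{rem}

\subsection{Informal derivation}

We explain the three terms of $\delta_\eps$. Nothing in this subsection is used in the proofs.

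Neglecting the viscosity causes an error of order $\nu$, and $\nu^2\sim\eps^{6-2\alpha}$. Next, the flow around a hole is a Stokes flow only up to distances of order $\nu$. Further away, advection dominates. This changes the drag by a relative amount of order $\Rey$, which is Oseen's correction \cite{PP,Kan}, and $\Rey^2\sim\eps^{4\alpha-6}$.

Finally, each hole leaves a wake. At distance $s\in(\nu,1)$ downstream, the wake has width $\sqrt{\nu s}$ and velocity deficit $a/s$. Its energy is about $\int_\nu^1(a/s)^2\nu s\dd s\sim\nu a^2L$. Hence $N$ independent wakes have variance $N\nu a^2L\sim\eps^\alpha|\log\eps|$. This logarithm is known in the physics literature \cite{Koc}.

\subsection{Elements of the proof}

As in \cite{ILL,LM,Hof,HHa}, we apply the relative energy inequality to a divergence-free approximation $\check u$ of $u$ that vanishes on the holes. In \cite{Hof,HHa}, $\check u$ is built from Stokes correctors that are truncated on disjoint balls. We do not truncate. We attach to each point $y$ an explicit wake $z^y$, which is transported by the flow of $u$, and start from
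\[
U=u+Z,\qquad Z=\sum_{i=1}^N\big(z^{x_i}-\E z^{x_i}\big).
\]
Sums of single-particle fields were used for stationary problems in \cite{FOT,HJ}. The forces that generate the $z^{x_i}$ act inside the holes, where test functions vanish. The force that generates $N\E z^{x_1}$ cancels the Brinkman term. No Wasserstein estimate for the empirical measure is needed.

There are three main steps. First, we bound the energy of a wake along an arbitrary smooth flow, which may stagnate or return to the hole (Lemma \ref{lem:curve}). Second, the wakes overlap, so the convective term cannot be estimated hole by hole. We control it by a Kato-type form bound (compare \cite{Sim}) and a concentration inequality. Third, $U$ violates the no-slip condition only slightly, and we correct it on the scale $a$. Nearby holes are removed together, as in \cite{GH}. For $\alpha>3/2$ only pairs occur, with high probability.

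For the lower bounds we show, in the spirit of Helmholtz's minimum dissipation principle, that $u_\eps$ dissipates more energy than \eqref{eq:limit} predicts. Theorem \ref{thm:hopf} uses a different corrector, based on Hopf's logarithmic cut-off from the stationary theory \cite{Hop}.

Section \ref{sec:corr} contains the deterministic estimates and Section \ref{sec:prob} the probabilistic ones. The theorems are proved in Sections \ref{sec:main} and \ref{sec:hopf}.

\section{Corrector estimates}\label{sec:corr}

In Sections \ref{sec:corr}--\ref{sec:main} we assume $0<\gamma<\alpha$ and $\alpha+\gamma\ge3$. Then $\sigma\lesssim1$ and $\Rey\,L^k\to0$ for every $k$. We take $\eps$ small, so that in particular $a\le\nu\le1$ and $L\ge1$. We often use the identities
\[
Na^2=\sigma\Rey,\qquad Na^3=\sigma a\Rey=\nu\sigma\Rey^2 .
\]

The distribution $g_0=-\Delta w+\nabla q$ is a matrix-valued measure on $\partial\cT$ with smooth density. Testing it with $w$ shows that its total mass is $\cR$.

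We also need a smooth version of $g_0$. Extend $(w,q)|_{\R^3\setminus\cT}$ smoothly into $\cT$. The divergence of the extension vanishes to infinite order on $\partial\cT$ and has mean zero on each component of $\cT$. We remove it with the Bogovskii operator, which maps mean-free functions in $H^k_0$ to $H^{k+1}_0$ for all $k$ \cite[Section III.3]{Gal}. This gives smooth $(\tilde w,\tilde q)$ on $\R^3$ that agree with $(w,q)$ outside $\cT$, with $\dv\tilde w=0$. The function $g=-\Delta\tilde w+\nabla\tilde q$ is smooth and supported in $\cT$. Since $g-g_0$ is a sum of derivatives of compactly supported functions, $\int g=\cR$.

For $g'\in\{g\dd x,\,g_0\}$ and $\phi\in H^1(\R^3)$, the bound $\norm{\phi(\cdot+ax)-\phi}_2\le a|x|\norm{\nabla\phi}_2$ gives
\begin{equation}\label{eq:mean}
\Big|\iint\phi(y+ax)\cdot g'(\mathrm dx)\,u(t,y)\,\rho(y)\dd y-\langle\rho\cR u,\phi\rangle\Big|\lesssim a\norm{\nabla\phi}_2 .
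\end{equation}

Let $\Pi$ be the Leray projection, with symbol $\Pi(\xi)=\Id-\xi\otimes\xi/|\xi|^2$. For $\tau\ge0$ we set
\[
g_a=a^{-3}g(\cdot/a),\qquad \kappa_\tau=e^{\nu\tau\Delta}\Pi g_a,\qquad \lambda_\tau=(a^2+\nu\tau)^{1/2}.
\]
Direct integration shows
\begin{equation}\label{eq:lambda}
\nu\int_0^\infty\lambda_\tau^{-p}\dd\tau\lesssim a^{2-p}\quad(p>2),\qquad \nu\int_0^{T+1}\lambda_\tau^{-2}\dd\tau\lesssim L .
\end{equation}

\begin{lemma}\label{lem:kernel}
We have $\nu a\int_0^\infty\kappa_\tau\dd\tau=\tilde w(\cdot/a)$ and, for $j=0,1,2$,
\begin{equation}\label{eq:kernel}
|\nabla^j\kappa_\tau(x)|\lesssim(|x|+\lambda_\tau)^{-3-j},\qquad |\nabla\kappa_\tau(x)|\lesssim(a+|x|)\lambda_\tau^{-5}.
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from $-\Delta\tilde w=\Pi g$ and $\nu\int_0^\infty e^{\nu\tau\Delta}\dd\tau=(-\Delta)^{-1}$.

Write $e^{\nu\tau\Delta}g_a=\lambda_\tau^{-3}\psi(\cdot/\lambda_\tau)$. Then $\hat\psi(\xi)=e^{-\nu\tau|\xi|^2/\lambda_\tau^2}\hat g(a\xi/\lambda_\tau)$. The numbers $\nu\tau/\lambda_\tau^2$ and $a^2/\lambda_\tau^2$ add up to $1$, so $\psi$ stays in a bounded subset of Schwartz space. Hence $\Pi\psi=\psi+\nabla\dv(-\Delta)^{-1}\psi$ satisfies $|\nabla^j\Pi\psi|\lesssim(1+|x|)^{-3-j}$. This is the first bound.

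For the second, note that $\partial_k\kappa_\tau(0)=(2\pi)^{-3}\int i\xi_k\Pi(\xi)e^{-\nu\tau|\xi|^2}\hat g(a\xi)\dd\xi$. Since $\Pi(\xi)$ is even, only the odd part of $\hat g(a\xi)$ contributes. That part is $O(a|\xi|(1+a|\xi|)^{-10})$. Thus $|\nabla\kappa_\tau(0)|\lesssim a\lambda_\tau^{-5}$, and we conclude with $|\nabla^2\kappa_\tau|\lesssim\lambda_\tau^{-5}$.
\end{proof}

The next lemma measures the gain from advection. Minkowski's inequality alone would give $\nu^{-3/2}$ on the right-hand side. Because of the weight $|Y'|$, no lower bound on the speed is needed.

\begin{lemma}\label{lem:curve}
Let $1\le S\le T+1$ and let $Y\in W^{2,\infty}(0,S;\R^3)$ satisfy $|Y'|+|Y''|\lesssim1$. Then
\[
\int_{\R^3}\Big(\int_0^S\frac{|Y'(\tau)|\dd\tau}{(|x-Y(\tau)|+\lambda_\tau)^3}\Big)^2\dd x\lesssim\frac L\nu .
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality, the integral over $\tau\le\nu$ has $L^2$ norm at most $C\int_0^\nu(\nu\tau)^{-3/4}\dd\tau\lesssim\nu^{-1/2}$.

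For the remaining part, fix $x$ and $k\in\{1,2,3\}$. Put $b=Y_k-x_k$ and $J=\int_\nu^S b'^2\lambda/(b^2+\lambda^2)\dd\tau$, where $x_k$ is here the $k$-th coordinate of $x$. Then
\[
J=\int_\nu^Sb'\,\frac{\mathrm d}{\mathrm d\tau}\arctan\frac b\lambda\dd\tau+\int_\nu^S\frac{b'b\,\lambda'}{b^2+\lambda^2}\dd\tau .
\]
The first integral is $O(1)$ after an integration by parts. The second is at most $\frac12J+\frac12\int_\nu^\infty\lambda'^2/\lambda$. Since $\lambda'=\nu/(2\lambda)$, we have $\int_\nu^\infty\lambda'^2/\lambda=\nu/(2\lambda_\nu)\le\frac12$. Thus $J\lesssim1$. Summing over $k$ gives
\[
\sup_x\int_\nu^S\frac{|Y'|^2\lambda}{(|x-Y|+\lambda)^2}\dd\tau\lesssim1 .
\]
By Cauchy--Schwarz, the square of the integral over $\tau\ge\nu$ is at most $C\int_\nu^S\lambda^{-1}(|x-Y|+\lambda)^{-4}\dd\tau$. Integrating in $x$ gives $C\int_\nu^S\lambda^{-2}\dd\tau\lesssim L/\nu$.
\end{proof}

Extend $u$ by $u(t)=u_0$ for $-1\le t\le0$. Then $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$ are bounded. Let $X(t;s,y)$ be the flow of $u$, with $X(s;s,y)=y$. The maps $X(t;s,\cdot)$ preserve volume, are uniformly bi-Lipschitz and have bounded second derivatives.

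For fixed $(t,y)$ consider the curve $Y(\tau)=X(t;t-\tau,y)$. It satisfies $Y'(\tau)=D_yX(t;t-\tau,y)\,u(t-\tau,y)$. Hence
\begin{equation}\label{eq:streak}
|u(t-\tau,y)|\lesssim|Y'(\tau)|\lesssim1,\qquad |Y''|\lesssim1,\qquad Y(\tau)=y+\tau u(t,y)+O(\tau^2).
\end{equation}
For $t\in[0,T]$ we define the \emph{wake} of a hole at $y$ by
\begin{equation}\label{eq:wake}
z^y(t,x)=-\nu a\int_0^{t+1}\kappa_\tau(x-Y(\tau))\,u(t-\tau,y)\dd\tau .
\end{equation}

\begin{lemma}\label{lem:wake}
The following statements hold uniformly in $t\in[0,T]$ and $x,y\in\R^3$.
\begin{enumerate}
\item[(i)] We have $\dv z^y=0$ and
\begin{equation}\label{eq:wakePDE}
(\partial_t+u\cdot\nabla-\nu\Delta)z^y=-\nu a\,(\Pi g_a)(\cdot-y)\,u(t,y)+r^y,
\end{equation}
where
\begin{equation}\label{eq:wakeL2}
\norm{z^y}_2^2+\norm{r^y}_2^2+\int_{\R^3}|z^{y'}(t,x)|^2\dd y'\lesssim\nu a^2L .
\end{equation}
\item[(ii)] We have $|z^y|+a|\nabla z^y|+a|\partial_tz^y|\lesssim1$ and
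\[
\norm{z^y}_4^4\lesssim a^3,\qquad \norm{\nabla z^y}_2^2+\norm{\partial_tz^y}_2^2\lesssim a,\qquad \int\frac{|z^y(t,x+x')|^2}{|x'|}\dd x'\lesssim a^2L^2 .
\]
\item[(iii)] The function $e^y=z^y+\tilde w((\cdot-y)/a)\,u(t,y)$ satisfies
\[
|e^y|+a|\nabla e^y|\lesssim\Rey,\qquad a|\partial_te^y|\lesssim1\qquad\text{in }B_a(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We write $K_p(\tau,x)=(|x-Y(\tau)|+\lambda_\tau)^{-p}$.

\emph{Step 1: Proof of (i).} The columns of $\kappa_\tau$ are divergence-free. Substitute $s=t-\tau$ in \eqref{eq:wake} and differentiate. This gives \eqref{eq:wakePDE} with
\[
r^y(t,x)=-\nu a\int_0^{t+1}\big[(u(t,x)-u(t,Y(\tau)))\cdot\nabla\big]\kappa_\tau(x-Y(\tau))\,u(t-\tau,y)\dd\tau .
\]
By \eqref{eq:kernel} and \eqref{eq:streak}, $|z^y|+|r^y|\lesssim\nu a\int_0^{t+1}|Y'|K_3\dd\tau$. Lemma \ref{lem:curve} bounds the first two terms in \eqref{eq:wakeL2}.

For the third, fix $(t,x)$ and let $\tilde Y(\tau)=X(t-\tau;t,x)$. This curve has bounded velocity and acceleration. The distances $|x-X(t;t-\tau,y')|$ and $|y'-\tilde Y(\tau)|$ are comparable, and $|u(t-\tau,y')|\le|\tilde Y'(\tau)|+C|y'-\tilde Y(\tau)|$. Therefore
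\[
|z^{y'}(t,x)|\lesssim\nu a\int_0^{t+1}\frac{|\tilde Y'|}{(|y'-\tilde Y|+\lambda)^3}\dd\tau+\nu a\int_0^{t+1}\frac{\mathrm d\tau}{(|y'-\tilde Y|+\lambda)^2}.
\]
Lemma \ref{lem:curve} applies to the first integral. The second has $L^2(\mathrm dy')$ norm at most $C\int_0^{T+1}\lambda^{-1/2}\dd\tau\lesssim\nu^{-1/4}$.

\emph{Step 2: Proof of (ii).} Differentiate \eqref{eq:wake} at fixed $\tau$. Since $\partial_t[X(t;t-\tau,y)]$ is bounded,
\[
|z^y|\lesssim\nu a\int_0^{t+1}K_3\dd\tau,\qquad |\nabla z^y|+|\partial_tz^y|\lesssim\nu a\int_0^{t+1}(K_3+K_4)\dd\tau+\nu aK_3(t+1,\cdot).
\]
For $p\in\{3,4\}$ and $2\le s\le\infty$ we have $\norm{K_p(\tau)}_s\lesssim\lambda_\tau^{-p+3/s}$. Also $\int K_3(\tau,x+x')^2|x'|^{-1}\dd x'\lesssim\lambda_\tau^{-4}$. All claims now follow from Minkowski's inequality and \eqref{eq:lambda}, using $\lambda_\tau\lesssim1$ and $\lambda_{t+1}\ge\sqrt\nu$.

\emph{Step 3: Proof of (iii).} The bound on $\partial_te^y$ follows from (ii). By Lemma \ref{lem:kernel}, $e^y=e_1+e_2+e_3$ with
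\begin{align*}
e_1&=\nu a\int_0^{t+1}\big[\kappa_\tau(x-y)-\kappa_\tau(x-Y(\tau))\big]u(t,y)\dd\tau,\\
e_2&=\nu a\int_0^{t+1}\kappa_\tau(x-Y(\tau))\big[u(t,y)-u(t-\tau,y)\big]\dd\tau,\qquad
e_3=\nu a\int_{t+1}^\infty\kappa_\tau(x-y)u(t,y)\dd\tau .
\end{align*}
From $|\kappa_\tau|\lesssim(\nu\tau)^{-3/2}$ we get $|e_2|+|e_3|\lesssim a\nu^{-1/2}\le\Rey$. Let $|x-y|\le a$. We use $|Y(\tau)-y|\lesssim\tau$, the second bound in \eqref{eq:kernel} for $\tau\le\nu$, and $\nu\tau\le\lambda_\tau^2$. This gives
\begin{align*}
|e_1|&\lesssim\nu a\int_0^\nu\frac{\tau(a+\tau)}{\lambda_\tau^5}\dd\tau+\nu a\int_\nu^\infty\frac{\mathrm d\tau}{(\nu\tau)^{3/2}}
\lesssim a^2\int_0^\infty\frac{\mathrm d\tau}{\lambda_\tau^3}+\frac a{\nu^{3/2}}\int_0^\nu\frac{\mathrm d\tau}{\sqrt\tau}+\frac a\nu\lesssim\Rey .
\end{align*}
Finally, $|\nabla e_1|+|\nabla e_2|\lesssim\nu a\int_0^{T+1}\tau\lambda_\tau^{-5}\dd\tau\lesssim1/\nu$ and $|\nabla e_3|\lesssim a/\nu$.
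\end{proof}

To enforce the boundary condition we cut off a vector potential, as in \cite{ILL}. For a ball $B=B_r(y)$ and a divergence-free field $m\in C^1(\overline B)$, set
\[
\Psi_Bm(x)=\int_0^1s\,m(y+s(x-y))\times(x-y)\dd s,\qquad \mathcal H_Bm=\curl\big(\chi(\tfrac{\cdot-y}r)\,\Psi_Bm\big).
\]
Here $\chi\in C_c^\infty(B_1(0))$ is fixed and equals $1$ on $B_{1/2}(0)$.

\begin{lemma}\label{lem:cut}
We have $\curl\Psi_Bm=m$. The field $\mathcal H_Bm$ is divergence-free, supported in $B$, and equal to $m$ on $B_{r/2}(y)$. For $p\in\{2,\infty\}$,
\[
\norm{\mathcal H_Bm}_p\lesssim\norm m_{L^p(B)},\qquad \norm{\nabla\mathcal H_Bm}_2\lesssim\norm{\nabla m}_{L^2(B)}+r^{-1}\norm m_{L^2(B)} .
\]
\end{lemma}

\begin{proof}
Let $y=0$. Since $\dv m=0$, we have $\curl_x(s\,m(sx)\times x)=\partial_s(s^2m(sx))$. This proves the first claim. Since $\norm{m(s\,\cdot)}_{L^p(B)}\le s^{-3/p}\norm m_{L^p(B)}$, Minkowski's inequality gives
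\[
\norm{\Psi_Bm}_{L^p(B)}\lesssim r\norm m_{L^p(B)},\qquad\norm{\nabla\Psi_Bm}_{L^p(B)}\lesssim\norm m_{L^p(B)}+r\norm{\nabla m}_{L^p(B)} .
\]
Now use $\mathcal H_Bm=\chi(\cdot/r)\,m+\nabla[\chi(\cdot/r)]\times\Psi_Bm$.
\end{proof}

\section{Some probabilistic results}\label{sec:prob}

\subsection{Isolated holes and pairs}\label{sec:pairs}

Let $\cA$ be the event that each ball $B_{12a}(x_i)$ contains at most two centres. A union bound over triples gives
\begin{equation}\label{eq:A}
\PP[\cA^c]\lesssim N^3a^6=(Na^2)^3 .
\end{equation}
We call $i$ \emph{isolated} if $|x_i-x_j|\ge2a$ for all $j\ne i$. On $\cA$, the other indices split into pairs $\{i,j\}$ with $|x_i-x_j|<2a$.

Let $I$ consist of the isolated indices and the smaller index of each pair. For $i\in I$ set $B_i=B_a(x_i)$ if $i$ is isolated, and $B_i=B_{6a}(x_i)$ otherwise. On $\cA$ these balls are disjoint. The concentric ball of half the radius contains the corresponding hole or pair of holes. Since $\cT_i$ contains a ball of radius $ca$, Poincar\'e's inequality gives
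\begin{equation}\label{eq:poincare}
\sum_{i\in I}\norm\phi_{L^2(B_i)}^2\lesssim a^2\norm{\nabla\phi}_2^2\qquad\text{for all }\phi\in V_\eps .
\end{equation}
Nothing in this subsection depends on $\nu$.

\begin{rem}\label{rem:data}
On $\cA$, suppose that a divergence-free field in $H^1(\R^3)$ vanishes on the isolated holes and on $\overline{B_{3a}(x_i)}$ for all other $i\in I$. Then it belongs to $V_\eps$. Indeed, the complement of these sets is a smooth exterior domain, where divergence-free test functions are dense among the divergence-free $H^1_0$ fields \cite[Section III.4]{Gal}.

This applies to $u_0-\sum_{i\in I}\mathcal H_{B_i}u_0$. Hence, if $f_\eps=f$ and $u_{0,\eps}$ is the projection of $u_0$ onto $H_\eps$, then $D_\eps\lesssim Na^3+(Na^2)^3=\sigma a\Rey+(\sigma\Rey)^3$. This is $o(\delta_\eps)$ in Theorem \ref{thm:crit} and $o(\delta_\eps')$ in Theorem \ref{thm:sub}.
\end{rem}

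\subsection{Estimating the sum of the wakes}

A bar denotes the average in $y$ with respect to $\rho$. We set
\[
Z=\sum_{i=1}^N(z^{x_i}-\bar z),\qquad \Xi=\sum_{i=1}^N(r^{x_i}-\bar r),\qquad U=u+Z .
\]
Centred i.i.d.\ random variables $\zeta_i$ in a Hilbert space satisfy
\begin{equation}\label{eq:moments}
\E\Big|\sum_i\zeta_i\Big|^2=N\E|\zeta_1|^2,\qquad \E\Big|\sum_i\zeta_i\Big|^4\le N\E|\zeta_1|^4+3\big(N\E|\zeta_1|^2\big)^2 .
\end{equation}
We apply this at each point $x$. By \eqref{eq:wakeL2}, the function $x\mapsto N\E|z^{x_1}(t,x)|^2$ is $O(\sigma aL)$ in both $L^1$ and $L^\infty$. With Lemma \ref{lem:wake}(ii) we obtain, for every $t$,
\begin{equation}\label{eq:Z}
\E\big[\norm Z_2^2+\norm\Xi_2^2\big]\lesssim\sigma aL,\qquad \frac1\nu\E\norm Z_4^4\lesssim\frac{Na^3+(\sigma aL)^2}\nu\lesssim\sigma\Rey^2+\sigma aL .
\end{equation}

For uniform bounds we use Bernstein's inequality in Hilbert space.

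\begin{prop}[{consequence of \cite[Theorem 3.4]{Pin}}]\label{prop:bernstein}
Let $\zeta_i$ be independent centred random variables in a separable Hilbert space, with $|\zeta_i|\le b$ and $\sum_i\E|\zeta_i|^2\le V$. Then, for all $r>0$,
\[
\PP\Big[\Big|\sum_i\zeta_i\Big|\ge r\Big]\le2\exp\Big(-\frac{r^2}{2V+2br/3}\Big).
\]
\end{prop}

From now on we write $\norm\phi_{H^1_\nu}^2=\norm\phi_2^2+\nu\norm{\nabla\phi}_2^2$.

\begin{lemma}\label{lem:B}
There is an event $\cB$ with $\PP[\cB^c]\lesssim a^3$ on which, for all $t\in[0,T]$ and $\phi\in H^1(\R^3)$,
\[
\norm{Z(t)}_\infty\lesssim L,\qquad \norm{\,|Z(t)|\,\phi}_2^2\lesssim aL^4\norm\phi_{H^1_\nu}^2 .
\]
\end{lemma}

\begin{proof}
Let $G(x)=e^{-|x|/\sqrt\nu}/(4\pi\nu|x|)$ be the kernel of $(1-\nu\Delta)^{-1}$. It is a probability density. Let $\mu$ be either the Dirac mass at $0$ or $G\dd x$, and put $M(t,x)=\norm{Z(t,x+\cdot)}_{L^2(\mu)}$.

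\emph{Step 1: A fixed point $(t,x)$.} We apply Proposition \ref{prop:bernstein} in $L^2(\mu)$. By \eqref{eq:wakeL2} and Fubini's theorem we may take $V=CaL$. By Lemma \ref{lem:wake}(ii) we may take $b=C$ for the Dirac mass. For $G$ we may take $b=C\sqrt a\,L$, since $a^2/\nu\le a$. Choose $r=C_0(\sqrt{VL}+bL)$ with $C_0$ large. Then $\PP[M(t,x)\ge r]\le2a^{22}$. In the first case $r\lesssim L$, and in the second $r\lesssim\sqrt a\,L^2$.

\emph{Step 2: All $(t,x)$.} By Lemma \ref{lem:wake}(ii), $M$ is Lipschitz with constant $CN/a\lesssim a^{-3}$. The set $[0,T]\times B_{1/a}(0)$ has an $a^4$-net with $O(a^{-19})$ points. So $M\le r+Ca$ on this set, outside an event of probability $O(a^3)$.

For $|x|\ge1/(2a)$, the compact support of $\rho$ and \eqref{eq:kernel} give $|Z(t,x)|\lesssim\sigma|x|^{-3}\lesssim a^3$. Moreover, $|Z|\lesssim N$ everywhere and $\mu(\{|x'|\ge1/(2a)\})\lesssim e^{-1/(4a)}$. Hence $M\lesssim a$ for $|x|\ge1/a$.

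The two choices of $\mu$ thus give an event $\cB$ on which $\norm Z_\infty\lesssim L$ and $\norm{G*|Z|^2}_\infty\lesssim aL^4$ for all $t$.

\emph{Step 3: The form bound.} Let $A=|Z|(1-\nu\Delta)^{-1/2}$. For scalar $\psi\in L^2$, Young's inequality and the symmetry of $G$ give
\[
\norm{A^*\psi}_2^2=\iint G(x-x')\,\psi(x)|Z(x')|\;\psi(x')|Z(x)|\dd x\dd x'\le\int\psi^2\,\big(G*|Z|^2\big).
\]
So $\norm A^2\lesssim aL^4$. Apply $A$ to the components of $(1-\nu\Delta)^{1/2}\phi$.
\end{proof}

\subsection{Estimating the error in the boundary condition}

On $\cA$ we define $h=\sum_{i\in I}\mathcal H_{B_i}m_i$, where
\[
m_i=\begin{cases}U-\big(\Id-\tilde w(\frac{\cdot-x_i}a)\big)u(t,x_i)&\text{if $i$ is isolated},\\ U&\text{otherwise}.\end{cases}
\]
At a fixed time we measure these fields by
\[
\tn m_B^2=\nu\int_B\big(a^{-2}|m|^2+|\nabla m|^2+\Rey^2|\partial_tm|^2\big)\dd x,\qquad \tn m=\tn m_{\R^3}.
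\]

\begin{lemma}\label{lem:h}
For every $t\in[0,T]$ we have $\E[\one_\cA\tn h^2]\lesssim\sigma\Rey^2+\sigma aL$. On $\cA\cap\cB$ we have $\norm h_\infty\lesssim L$.
\end{lemma}

\begin{proof}
The second claim follows from Lemmas \ref{lem:cut} and \ref{lem:B}. Since $\mathcal H_{B_i}$ commutes with $\partial_t$, Lemma \ref{lem:cut} also gives $\tn h^2\lesssim\sum_{i\in I}\tn{m_i}^2_{B_i}$. Lemma \ref{lem:wake} gives
\begin{equation}\label{eq:tnz}
\sup_y\tn{z^y}^2\lesssim\nu(\nu L+a)\lesssim\nu^2L .
\end{equation}
Below we sum over all indices and all close pairs. We can then drop $\one_\cA$ and use independence.

\emph{Step 1: Isolated holes.} In this case
\[
m_i=\big[u-u(t,x_i)+e^{x_i}\big]+\big[Z-z^{x_i}\big].
\]
By Lemma \ref{lem:wake}(iii) and $a\le\Rey$, the first bracket satisfies $\tn\cdot^2_{B_a(x_i)}\lesssim\nu a\Rey^2$. The second bracket is independent of $x_i$. By \eqref{eq:moments} and \eqref{eq:tnz}, $\E\tn{Z-z^{x_i}}^2\lesssim N\nu^2L$. A given point lies in $B_a(x_i)$ with probability $O(a^3)$, so $\E\tn{Z-z^{x_i}}^2_{B_a(x_i)}\lesssim a^3N\nu^2L$. Summing over $i$ gives $C(\sigma\Rey^2+\sigma^2aL)$.

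\emph{Step 2: Pairs.} For $i\ne j$ write
\[
U=\big[u+z^{x_i}+z^{x_j}\big]+\big[Z-z^{x_i}-z^{x_j}\big].
\]
By Lemma \ref{lem:wake}(ii), the first bracket satisfies $\tn\cdot^2_{B_{6a}(x_i)}\lesssim\nu a$. The second is independent of $(x_i,x_j)$. We integrate first in $x_j$ and then in $x_i$ to obtain
\[
\sum_{i\ne j}\E\big[\one_{\{|x_i-x_j|<2a\}}\tn U^2_{B_{6a}(x_i)}\big]\lesssim N^2a^3(\nu a+a^3N\nu^2L)=Na^3(\sigma+\sigma^2aL)\lesssim\sigma a .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:crit} and \ref{thm:sub}}\label{sec:main}

\begin{defi}
On the event $\cG=\cA\cap\cB$ we set
\[
\beta=\sum_{i\text{ isolated}}(\tilde w-w)\big(\tfrac{\cdot-x_i}a\big)u(t,x_i),\qquad \check u=U-h+\beta,\qquad v=u_\eps-\check u .
\]
\end{defi}

The field $\beta$ is divergence-free, vanishes in $\Omega_\eps$, and satisfies $\norm\beta_2^2\lesssim Na^3$. If $i$ is isolated, then $\check u=(\Id-w(\frac{\cdot-x_i}a))u(t,x_i)$ in $B_{a/2}(x_i)$, and this vanishes on $\cT_i$. For the other $i\in I$ we have $\check u=0$ in $B_{3a}(x_i)$. Thus $\check u(t)\in V_\eps$ by Remark \ref{rem:data}. We put
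\[
\omega=\nu^2+(\sigma-\sigma_0)^2+\sigma\Rey^2+\sigma aL .
\]

\begin{prop}\label{prop:upper}
For small $\eps$,
\[
\sup_{t\le T}\E\big[\one_\cG\norm{\check u-u}_2^2\big]\lesssim\omega,\qquad
\E\Big[\one_\cG\Big(\sup_{t\le T}\norm v_2^2+\nu\int_0^T\norm{\nabla v}_2^2\Big)\Big]\lesssim D_\eps+\omega .
\]
\end{prop}

For the lower bounds we compare $W=u_\eps-u$ with the corresponding sum of Stokes flows,
\[
Z_0=\sum_{i=1}^N(z_0^{x_i}-\bar z_0),\qquad z_0^y=-w\big(\tfrac{\cdot-y}a\big)u(t,y).
\]
We write $\mathcal D(t)=\langle\rho\cR u,u\rangle$.

\begin{prop}\label{prop:diss}
If $D_\eps\le1$, then
\[
\int_0^T\Big(\nu\norm{\nabla u}_2^2+(\sigma-\sigma_0)\mathcal D+\nu\,\E\norm{\nabla(W-Z_0)}_2^2\Big)\dd t\lesssim E_\eps^{1/2}+D_\eps^{1/2}+\sigma\Rey\sqrt\nu .
\]
\end{prop}

For a set $K$ of frequencies let $\norm\phi_K^2=(2\pi)^{-3}\int_K|\hat\phi|^2$. We use the sets
\[
\cS=\{(2\nu)^{-1}\le|\xi|\le\nu^{-1}\},\qquad \cK=\{\nu^{-3/4}\le|\xi|\le\nu^{-1}\}.
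\]
For small $\eps$ we have $\cS\subset\cK$.

\begin{prop}\label{prop:fourier}
Let $\alpha+\gamma=3$ and $\rho u\not\equiv0$. For small $\eps$,
\[
\E\Big[\one_\cG\int_0^T\norm{Z-Z_0}_\cS^2\Big]\gtrsim a,\qquad \E\Big[\one_\cG\int_0^T\norm Z_\cK^2\Big]\gtrsim aL .
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:crit}(i) and \ref{thm:sub}(i)]
By \eqref{eq:energy}, every configuration satisfies
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\norm{u_\eps}_2^2+\nu\int_0^T\norm{\nabla u_\eps}_2^2\lesssim1+\norm{u_{0,\eps}-u_0}^2_{L^2(\Omega_\eps)}+\norm{f_\eps-f}^2_{L^2((0,T)\times\Omega_\eps)} .
\end{equation}
This proves the claims when $\eps$ is bounded below. It also shows that $\cG^c$ contributes at most $C(\PP[\cG^c]+D_\eps)$ to $E_\eps$. By \eqref{eq:A} and Lemma \ref{lem:B}, $\PP[\cG^c]\lesssim(\sigma\Rey)^3+a^3\lesssim\omega$. With Proposition \ref{prop:upper} we get $E_\eps\lesssim D_\eps+\omega$.

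In the critical case $\sigma=\sigma_0=\mu_0$, so $\omega$ is comparable to $\delta_\eps$. In the subcritical case $\sigma aL\le\sigma^2+a^2L^2\lesssim\sigma^2+\nu^2$, so $\omega\lesssim\delta_\eps'+\eps^{3\alpha-\gamma-3}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:crit}(ii) and \ref{thm:sub}(ii)]
Since $\rho u\not\equiv0$, both $\int_0^T\mathcal D$ and $\int_0^T\norm{\nabla u}_2^2$ are positive. In the subcritical case Proposition \ref{prop:diss} gives $\nu+\sigma\lesssim E_\eps^{1/2}+o(\nu+\sigma)$, which is the claim.

Now consider the critical case, where $D_\eps=o(\omega)$. On $\cG$ we have $W-Z=v-h+\beta$. Proposition \ref{prop:upper} and Lemma \ref{lem:h} give $\nu\E[\one_\cG\int_0^T\norm{\nabla(v-h)}_2^2]\lesssim\omega$. Also $\norm\beta_2^2\lesssim\nu\sigma\Rey^2\le\nu\omega$. By Plancherel's theorem,
\begin{equation}\label{eq:high}
\E\Big[\one_\cG\int_0^T\norm{W-Z}_\cS^2\Big]\lesssim\nu\omega,\qquad \E\Big[\one_\cG\int_0^T\norm{W-Z}_\cK^2\Big]\lesssim\sqrt\nu\,\omega .
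\end{equation}

If $\alpha\ne2$, then $\omega$ is comparable to $\nu^2+\Rey^2$. We have
\[
\nu\norm{\nabla(W-Z_0)}_2^2\ge\frac1{4\nu}\norm{W-Z_0}_\cS^2\ge\frac1{8\nu}\norm{Z-Z_0}_\cS^2-\frac1{4\nu}\norm{W-Z}_\cS^2 .
\]
So Proposition \ref{prop:fourier} and \eqref{eq:high} give $\nu\int_0^T\E\norm{\nabla(W-Z_0)}_2^2\ge c\Rey-C\omega$. Proposition \ref{prop:diss} then yields $\nu+\Rey\lesssim E_\eps^{1/2}+o(\nu+\Rey)$. Hence $E_\eps\gtrsim\omega$.

If $\alpha=2$, then $\omega$ is comparable to $aL$. We use $\norm W_2^2\ge\frac12\norm Z_\cK^2-\norm{W-Z}_\cK^2$. Proposition \ref{prop:fourier} and \eqref{eq:high} give $TE_\eps\ge(c-C\sqrt\nu)\,\omega$.
\end{proof}

It remains to prove the three propositions. We first state the relative energy argument in a form that we can reuse in Section \ref{sec:hopf}. For a divergence-free field $\psi$ and $\phi\in V_\eps$, define the residual
\[
F(\psi)[\phi]=\langle\partial_t\psi-f,\phi\rangle+\langle\nu\nabla\psi-\psi\otimes\psi,\nabla\phi\rangle .
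\]

\begin{lemma}\label{lem:stab}
Let $\nu>0$ be arbitrary. Let $\psi\in L^\infty(0,T;V_\eps\cap W^{1,\infty})$ with $\partial_t\psi\in L^\infty(0,T;L^2)$. Suppose that for almost every $t$ and all $\phi\in V_\eps$
\begin{equation}\label{eq:stab}
\norm{\,|\psi-u|\,\phi}_2\le\tfrac14\sqrt\nu\,\norm\phi_{H^1_\nu},\qquad |F(\psi)[\phi]|\le\ell(t)\norm\phi_{H^1_\nu}.
\end{equation}
Then $v=u_\eps-\psi$ satisfies
\[
\sup_{t\le T}\norm v_2^2+\nu\int_0^T\norm{\nabla v}_2^2\le C\Big(\norm{v(0)}_2^2+\norm{f_\eps-f}^2_{L^2((0,T)\times\Omega_\eps)}+\int_0^T\ell^2\Big),
\]
where $C$ depends only on $T$ and $\sup_t\norm{\nabla u}_\infty$.
\end{lemma}

\begin{proof}
Combine \eqref{eq:energy} with the weak form of \eqref{eq:NS} tested with $\psi$. This gives the relative energy inequality
\[
\tfrac12\norm{v(t)}_2^2+\nu\int_0^t\norm{\nabla v}_2^2\le\tfrac12\norm{v(0)}_2^2+\int_0^t\Big(\langle f_\eps-f,v\rangle-F(\psi)[v]-\langle(v\cdot\nabla)\psi,v\rangle\Big).
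\]
An integration by parts and \eqref{eq:stab} show
\[
|\langle(v\cdot\nabla)\psi,v\rangle|\le|\langle(v\cdot\nabla)u,v\rangle|+|\langle(v\cdot\nabla)v,\psi-u\rangle|\le\norm{\nabla u}_\infty\norm v_2^2+\tfrac14\norm v^2_{H^1_\nu}.
\]
Also $|F(\psi)[v]|\le\ell^2+\frac14\norm v^2_{H^1_\nu}$. We absorb the gradient terms and apply Gr\"onwall's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We work on $\cG$. We have $\check u-u=Z-h+\beta$ and $\norm h_2^2\le a^2\nu^{-1}\tn h^2$. So the first claim follows from \eqref{eq:Z} and Lemma \ref{lem:h}. For the second we apply Lemma \ref{lem:stab} to $\psi=\check u$, which has the required regularity by Lemmas \ref{lem:wake} and \ref{lem:cut}. Let $\phi\in V_\eps$. Since $\beta=0$ in $\Omega_\eps$, we may replace $\check u$ by $U-h$ in \eqref{eq:stab}.

\emph{Step 1: The first condition in \eqref{eq:stab}.} By Lemmas \ref{lem:B} and \ref{lem:h} and by \eqref{eq:poincare},
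\[
\norm{\,|Z-h|\,\phi}_2^2\lesssim aL^4\norm\phi^2_{H^1_\nu}+a^2L^2\norm{\nabla\phi}_2^2\le(\Rey\,L^4+\Rey^2L^2)\,\nu\norm\phi^2_{H^1_\nu}.
\]
The factor in brackets tends to $0$.

\emph{Step 2: The residual of $U$.} Since $\phi$ is divergence-free and vanishes on $\cT_i$, we have $\langle(\Pi g_a)(\cdot-x_i)u(t,x_i),\phi\rangle=0$ for every $i$. Hence \eqref{eq:wakePDE} and \eqref{eq:mean} give
\[
\langle(\partial_t+u\cdot\nabla-\nu\Delta)Z,\phi\rangle=\langle\sigma g_a*(\rho u)+\Xi,\phi\rangle=\langle\sigma\rho\cR u+\Xi,\phi\rangle+O(\sigma a\norm{\nabla\phi}_2).
\]
Adding \eqref{eq:limit}, we find
\[
F(U)[\phi]=\big\langle(\sigma-\sigma_0)\rho\cR u-\nu\Delta u+\Xi+(Z\cdot\nabla)u,\phi\big\rangle-\langle Z\otimes Z,\nabla\phi\rangle+O(\sigma a\norm{\nabla\phi}_2).
\]

\emph{Step 3: The terms containing $h$.} We have
\[
F(U-h)[\phi]-F(U)[\phi]=-\langle\partial_th,\phi\rangle+\langle-\nu\nabla h+U\otimes h+h\otimes U-h\otimes h,\nabla\phi\rangle .
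\]
By \eqref{eq:poincare} and $\norm U_\infty+\norm h_\infty\lesssim L$, this is bounded in absolute value by
\[
C\big(a\norm{\partial_th}_2+\nu\norm{\nabla h}_2+L\norm h_2\big)\norm{\nabla\phi}_2\lesssim(1+L\,\Rey)\,\tn h\,\sqrt\nu\,\norm{\nabla\phi}_2 .
\]

\emph{Step 4: Conclusion.} By Steps 2 and 3, the second condition in \eqref{eq:stab} holds with
\[
\ell^2=C\Big(\nu^2+(\sigma-\sigma_0)^2+\norm\Xi_2^2+\norm Z_2^2+\nu^{-1}\norm Z_4^4+\sigma^2a\Rey+\tn h^2\Big).
\]
By \eqref{eq:Z} and Lemma \ref{lem:h}, $\E[\one_\cG\ell(t)^2]\lesssim\omega$ for every $t$. By the first claim, $\E[\one_\cG\norm{v(0)}_2^2]\lesssim D_\eps+\omega$. We apply Lemma \ref{lem:stab} for each configuration in $\cG$ and take expectations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diss}]
For almost every $t$,
\begin{equation}\label{eq:square}
\norm{\nabla u_\eps}_2^2=\norm{\nabla(W-Z_0)}_2^2+2\langle\nabla u_\eps,\nabla(u+Z_0)\rangle-\norm{\nabla(u+Z_0)}_2^2 .
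\end{equation}
The field $Z_0$ is centred, and $\norm{\nabla z_0^y}_2^2=a\,u(t,y)\cdot\cR u(t,y)$. So \eqref{eq:moments} gives
\[
\nu\E\norm{\nabla(u+Z_0)}_2^2\le\nu\norm{\nabla u}_2^2+\sigma\mathcal D .
\]
Since $u_\eps$ is divergence-free, $\langle\nabla u_\eps,\nabla z_0^y\rangle=-a\int u_\eps(y+ax)\cdot g_0(\mathrm dx)\,u(t,y)$. This vanishes for $y=x_i$ by the no-slip condition. Only $\bar z_0$ contributes, and \eqref{eq:mean} yields
\[
\nu\langle\nabla u_\eps,\nabla Z_0\rangle=\sigma\mathcal D+\sigma\langle\rho\cR u,W\rangle+O(\sigma a\norm{\nabla u_\eps}_2).
\]
Furthermore, $\langle\nabla u_\eps,\nabla u\rangle=\norm{\nabla u}_2^2-\langle W,\Delta u\rangle$. By \eqref{eq:apriori}, $\int_0^T\E\norm{\nabla u_\eps}_2\lesssim\nu^{-1/2}$. Inserting all this in \eqref{eq:square} gives
\[
\nu\int_0^T\E\norm{\nabla u_\eps}_2^2\ge\int_0^T\Big(\nu\norm{\nabla u}_2^2+\sigma\mathcal D+\nu\E\norm{\nabla(W-Z_0)}_2^2\Big)-C\big(E_\eps^{1/2}+\sigma\Rey\sqrt\nu\big).
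\]

On the other hand, \eqref{eq:limit} implies $\frac12\norm{u(T)}_2^2+\sigma_0\int_0^T\mathcal D=\frac12\norm{u_0}_2^2+\int_0^T\langle f,u\rangle$. We subtract this from \eqref{eq:energy} and use
\[
\norm{u_\eps(T)}_2^2\ge\norm{u(T)}_2^2-C\norm{W(T)}_2,\qquad \langle f_\eps,u_\eps\rangle-\langle f,u\rangle=\langle f_\eps-f,u_\eps\rangle+\langle f,W\rangle .
\]
With \eqref{eq:apriori} and $D_\eps\le1$ we obtain
\[
\nu\int_0^T\E\norm{\nabla u_\eps}_2^2\le\sigma_0\int_0^T\mathcal D+C\big(E_\eps^{1/2}+D_\eps^{1/2}\big).
\]
Comparing the two bounds proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
We write $b=u(t,y)$ and $k=|\xi|$. All error terms are uniform in $(t,y)$.

\emph{Step 1: The Fourier transform of a wake.} Let $\xi\in\cK$. By \eqref{eq:wake},
\[
\hat z^y(t,\xi)=-\nu a\,\Pi(\xi)\hat g(a\xi)\int_0^{t+1}e^{-\nu k^2\tau-i\xi\cdot Y(\tau)}u(t-\tau,y)\dd\tau .
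\]
We replace $Y(\tau)$ by $y+\tau b$, $u(t-\tau,y)$ by $b$, and $t+1$ by $\infty$. By \eqref{eq:streak} and $\nu k\le1$, this changes the integral by at most
\[
C\int_0^\infty e^{-\nu k^2\tau}(k\tau^2+\tau)\dd\tau\lesssim\nu^{-3}k^{-5}.
\]
The resulting change in $\hat z^y$ has squared $L^2(\cK)$ norm $O(a^2\nu^{5/4})$. Next, $\hat g(a\xi)=\cR+O(\Rey)$ on $\cK$. In polar coordinates,
\[
\int_\cK\frac{|b|^2\dd\xi}{\nu^2k^4+(\xi\cdot b)^2}=2\pi\int_{\nu^{-3/4}}^{1/\nu}\int_{-1}^1\frac{|b|^2\dd s\dd k}{\nu^2k^2+|b|^2s^2}\lesssim\frac L\nu .
\]
So replacing $\hat g(a\xi)$ by $\cR$ causes a change with squared norm $O(\nu a^2\Rey^2L)$. The same replacement can be made for $\hat g_0$ in $\hat z_0^y$ on $\cS$. Up to errors of squared norm $o(\nu a^2)$ we therefore have
\begin{equation}\label{eq:symbols}
\hat z^y\approx-\nu a\,e^{-i\xi\cdot y}\frac{\Pi(\xi)\cR b}{\nu k^2+i\xi\cdot b}\ \text{ on }\cK,\qquad \hat z_0^y\approx-\nu a\,e^{-i\xi\cdot y}\frac{\Pi(\xi)\cR b}{\nu k^2}\ \text{ on }\cS .
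\end{equation}

\emph{Step 2: Lower bounds for one wake.} Substituting $\xi=\zeta/\nu$ in \eqref{eq:symbols} gives
\begin{equation}\label{eq:one1}
\norm{z^y-z_0^y}_\cS^2=\nu a^2\big(\Phi(b)+o(1)\big),\qquad \Phi(b)=\int_{\frac12\le|\zeta|\le1}\frac{|\Pi(\zeta)\cR b|^2\,(\zeta\cdot b)^2}{|\zeta|^4\big(|\zeta|^4+(\zeta\cdot b)^2\big)}\frac{\mathrm d\zeta}{(2\pi)^3}.
\end{equation}
The function $\Phi$ is continuous, and it is positive for $b\ne0$.

Choose $c_0>0$ such that $\{|u|\ge c_0\}$ has positive measure with respect to $\rho(y)\dd y\dd t$. Let $|b|\ge c_0$, and let $s$ be the cosine of the angle between $\xi$ and $b$. Suppose $\xi\in\cK$ and $|s|\le c_1\nu k$, with $c_1$ small. Then $|\xi\cdot b|\lesssim\nu k^2$ and
\[
|b|\,|\Pi(\xi)\cR b|\ge b\cdot\cR b-|s|\,|b|\,|\cR b|\ge\tfrac12\,b\cdot\cR b .
\]
Restricting \eqref{eq:symbols} to these frequencies gives
\begin{equation}\label{eq:one2}
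\norm{z^y}_\cK^2\ge c\,\nu^2a^2\int_{\nu^{-3/4}}^{1/\nu}\frac{\nu k}{\nu^2k^4}\,k^2\dd k-o(\nu a^2)\gtrsim\nu a^2L\qquad\text{if }|u(t,y)|\ge c_0 .
\end{equation}

\emph{Step 3: Summation.} Since the flow preserves volume,
\[
\bar z(t)=-\nu a\int_0^{t+1}\kappa_\tau*\big[(\rho\,u(t-\tau))\circ X(t-\tau;t,\cdot)\big]\dd\tau .
\]
As $\hat\kappa_\tau$ is bounded, $\norm{\bar z}_2\lesssim\nu a$. Likewise $\norm{\bar z_0}_\cS\lesssim\nu^2a$. Hence $N(\norm{\bar z}_2^2+\norm{\bar z_0}_\cS^2)\lesssim\nu a=o(a)$, so centring has a negligible effect. Now \eqref{eq:moments}, \eqref{eq:one1}, \eqref{eq:one2} and $N\nu a=\mu_0$ give
\[
\int_0^T\E\norm{Z-Z_0}_\cS^2\gtrsim a,\qquad \int_0^T\E\norm Z_\cK^2\gtrsim aL .
\]
By \eqref{eq:moments}, \eqref{eq:one1} and \eqref{eq:wakeL2}, we also have $\E\norm{Z-Z_0}_\cS^4\lesssim a^2$ and $\E\norm Z_\cK^4\lesssim(aL)^2$. Since $\PP[\cG^c]\to0$, Cauchy--Schwarz shows that $\cG^c$ contributes only $o(a)$ and $o(aL)$, respectively.
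\end{proof}

\section{Proof of Theorem \ref{thm:hopf}}\label{sec:hopf}

In this section $\nu=\mu_0a$ and $\sigma_0=0$, and no constant depends on $\mu_0$.

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
We have $Na^2=\eps^{2\alpha-3}\le1$. By \eqref{eq:A} and \eqref{eq:apriori}, the event $\cA^c$ contributes at most $C(D_\eps+Na^2)$ to $E_\eps$. We therefore work on $\cA$, with the notation of Section \ref{sec:pairs}.

\emph{Step 1: The corrector.} Let $d_j=\dist(\cdot,\cT_j)$. There is $\vartheta_0\in(0,1/4)$, depending only on $\cT$, such that $d_j$ is smooth on $\{0<d_j<2\vartheta_0a\}$ with $|\nabla^2d_j|\lesssim1/a$ there. Fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,-1]$ and $\eta=0$ on $[0,\infty)$. For $0<\vartheta\le\vartheta_0$ define Hopf's cut-off
\[
\theta_j=\eta\Big(\vartheta\log\frac{d_j}{\vartheta a}\Big).
\]
It equals $1$ for $d_j\le\vartheta e^{-1/\vartheta}a$ and $0$ for $d_j\ge\vartheta a$. Moreover, $|\nabla\theta_j|\lesssim\vartheta/d_j$ and $|\nabla^2\theta_j|\lesssim\vartheta/d_j^2$.

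For $i\in I$ let $\Theta_i=\theta_i$ if $i$ is isolated, and $\Theta_i=1-(1-\theta_i)(1-\theta_j)$ if $i$ is paired with $j$. We set
\[
\tilde h=\sum_{i\in I}\curl(\Theta_i\Psi_{B_i}u)=\sum_{i\in I}\big(\Theta_iu+\nabla\Theta_i\times\Psi_{B_i}u\big),\qquad \psi=u-\tilde h .
\]
The field $\psi$ is divergence-free and vanishes in a neighbourhood of the holes, so $\psi(t)\in V_\eps$. In $B_i$ we have $|\Psi_{B_i}u|+|\partial_t\Psi_{B_i}u|\lesssim a$ and $|\nabla\Psi_{B_i}u|\lesssim1$. Hence, with $\Lambda=e^{4/\vartheta}$,
\begin{equation}\label{eq:hopf}
|\tilde h|\lesssim\sum_{j=1}^N\frac{\vartheta a}{d_j}\one_{B_a(x_j)}\ \text{ in }\Omega_\eps,\qquad |\tilde h|+|\partial_t\tilde h|+a|\nabla\tilde h|\lesssim\Lambda\sum_{i\in I}\one_{B_i}.
\end{equation}

\emph{Step 2: The first condition in \eqref{eq:stab}.} Every $\phi\in V_\eps$ vanishes on the smooth set $\cT_j$, whether or not another hole meets it. The inequalities of Hardy and Poincar\'e for $B_1(0)\setminus\cT$ give, after scaling,
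\[
\int_{B_a(x_j)\setminus\cT_j}\frac{|\phi|^2}{d_j^2}\lesssim\int_{B_a(x_j)}|\nabla\phi|^2 .
\]
On $\cA$, no point lies in more than two of the balls $B_a(x_j)$. So \eqref{eq:hopf} gives $\norm{\,|\tilde h|\,\phi}_2\le C\vartheta a\norm{\nabla\phi}_2$. We choose $\vartheta=c\min\{1,\mu_0\}$ with $c$ small. Then $C\vartheta a\le\nu/4$, and the condition holds.

\emph{Step 3: The residual.} Since $u$ solves the Euler equations,
\[
F(\psi)[\phi]=-\langle\nu\Delta u+\partial_t\tilde h,\phi\rangle+\langle-\nu\nabla\tilde h+u\otimes\tilde h+\tilde h\otimes u-\tilde h\otimes\tilde h,\nabla\phi\rangle .
\]
By \eqref{eq:hopf}, the second condition in \eqref{eq:stab} holds with
\[
\ell^2\lesssim\nu^2+\Lambda^4\Big(Na^3+\nu Na+\frac{Na^3}\nu\Big)\lesssim\mu_0^2a^2+\Lambda^4\Big(1+\mu_0+\frac1{\mu_0}\Big)Na^2\lesssim(1+\mu_0^2)\,e^{C/\mu_0}Na^2 .
\]
Finally, $\sup_t\norm{\psi-u}_2^2\lesssim\Lambda^2Na^3$. Lemma \ref{lem:stab} now proves the theorem.
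\end{proof}

\begin{rem}
Steps 1--3 are deterministic. For a single smooth obstacle of size $a$ in $\R^3$ they bound the squared error by the error in the data plus $C\nu^2+Ce^{Ca/\nu}(a^3+\nu a+a^3/\nu)$. The condition $a\le c\nu$ of \cite{ILL} can therefore be relaxed to $a\le c\nu|\log\nu|$ in three dimensions.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{All} G.~Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, II, \emph{Arch. Rational Mech. Anal.} 113 (1990).
\bibitem{CH} K.~Carrapatoso, M.~Hillairet, On the derivation of a Stokes--Brinkman problem from Stokes equations around a random array of moving spheres, \emph{Comm. Math. Phys.} 373 (2020).
\bibitem{FOT} R.~Figari, E.~Orlandi, S.~Teta, The Laplacian in regions with many small obstacles: fluctuations around the limit operator, \emph{J. Stat. Phys.} 41 (1985).
\bibitem{Gal} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
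\bibitem{Giu} A.~Giunti, Derivation of Darcy's law in randomly perforated domains, \emph{Calc. Var. Partial Differential Equations} 60 (2021).
\bibitem{GH} A.~Giunti, R.~M.~H\"ofer, Homogenisation for the Stokes equations in randomly perforated domains under almost minimal assumptions on the size of the holes, \emph{Ann. Inst. H. Poincar\'e C} 36 (2019).
\bibitem{Hof} R.~M.~H\"ofer, Homogenization of the Navier--Stokes equations in perforated domains in the inviscid limit, \emph{Nonlinearity} 36 (2023).
\bibitem{HHa} R.~M.~H\"ofer, E.~H\"ubner-Rosenau, Homogenization of the Navier--Stokes equations in a randomly perforated domain in the inviscid limit, arXiv:2604.14792 (2026).
\bibitem{HHb} R.~M.~H\"ofer, E.~H\"ubner-Rosenau, From Navier--Stokes to measure-valued Euler--Brinkman equations: homogenization in the inviscid limit, arXiv:2611.04881 (2026).
\bibitem{HJ} R.~M.~H\"ofer, J.~Jansen, Convergence rates and fluctuations for the Stokes--Brinkman equations as homogenization limit in perforated domains, \emph{Arch. Ration. Mech. Anal.} 248 (2024).
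\bibitem{Hop} E.~Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, \emph{Math. Ann.} 117 (1941).
\bibitem{HS} E.~H\"ubner-Rosenau, J.~Schr\"oder, The vanishing viscosity limit for the inhomogeneous incompressible Navier--Stokes equations around a small obstacle, arXiv:2610.38881 (2026).
\bibitem{ILL} D.~Iftimie, M.~C.~Lopes Filho, H.~J.~Nussenzveig Lopes, Incompressible flow around a small obstacle and the vanishing viscosity limit, \emph{Comm. Math. Phys.} 287 (2009).
\bibitem{Kan} Y.~Kaneda, The drag on a sparse random array of fixed spheres in flow at small but finite Reynolds number, \emph{J. Fluid Mech.} 167 (1986).
\bibitem{Koc} D.~L.~Koch, Hydrodynamic diffusion in dilute sedimenting suspensions at moderate Reynolds numbers, \emph{Phys. Fluids A} 5 (1993).
\bibitem{LM} C.~Lacave, A.~L.~Mazzucato, The vanishing viscosity limit in the presence of a porous medium, \emph{Math. Ann.} 365 (2016).
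\bibitem{Mik} A.~Mikeli\'c, Homogenization of nonstationary Navier--Stokes equations in a domain with a grained boundary, \emph{Ann. Mat. Pura Appl.} 158 (1991).
\bibitem{Pin} I.~Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, \emph{Ann. Probab.} 22 (1994), 1679--1706.
\bibitem{PP} I.~Proudman, J.~R.~A.~Pearson, Expansions at small Reynolds numbers for the flow past a sphere and a circular cylinder, \emph{J. Fluid Mech.} 2 (1957).
\bibitem{Sim} B.~Simon, Schr\"odinger semigroups, \emph{Bull. Amer. Math. Soc.} 7 (1982).
\bibitem{Soh} H.~Sohr, \emph{The Navier--Stokes Equations. An Elementary Functional Analytic Approach}, Birkh\"auser, 2001.
\end{thebibliography}

\end{document}
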